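# Khinchin's theorem on quadratic varieties for arbitrary approximation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodnik and Shah proved a Khinchin dichotomy for approximation by integral points on a quadric $Q=m$ in $d+1$ variables, for quasi-conformal approximation functions. For $d\ge5$ we remove every regularity assumption and obtain an asymptotic formula, with an error term, for the number of solutions. The denominators may therefore be restricted to an arbitrary set. The bound $d\ge5$ is sharp for this criterion. For regular functions we prove an asymptotic formula in the whole range $d\ge3$.

## 1. Introduction

Let $Q$ be a nondegenerate indefinite integral quadratic form in $d+1$ variables, and let $m\in\mathbb Z$. Put $X=\{Q=m\}$ and $\partial X=\{Q=0\}\cap S^d$. Norms are Euclidean.

### Known results

Suppose that $d\ge3$, $m\neq0$ and $X(\mathbb Z)\ne\emptyset$. Let $\psi>0$ be measurable and *quasi-conformal*, meaning that $\psi(ht)\ll\psi(t)$ for $1/2\le h\le2$. Gorodnik and Shah [GS] proved that
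$$\big\|w/\|w\|-v\big\|<\psi(\|w\|),\qquad w\in X(\mathbb Z),\tag{1.1}$$
has infinitely many solutions for almost every or almost no $v\in\partial X$, according as $\int_1^\infty t^{d-2}\psi(t)^{d-1}dt$ diverges or converges. For such $\psi$ this also solves their motivating problem
$$\|v-x/y\|<\psi(y),\qquad x_1^2\pm\dots\pm x_d^2-y^2=1.\tag{1.2}$$
To my knowledge this remains the best general result for $m\ne0$. Related shrinking target theorems in negative curvature are in [Ma, HP].

For $m=0$, the dichotomy is due to Kleinbock–Merrill [KMe] and Fishman–Kleinbock–Merrill–Simmons [FKMS]. Asymptotic formulas were obtained by Alam–Ghosh [AG], Kelmer–Yu [KY] and Pfitscher [P], and recently in [E]. All of these assume that $\psi$ is monotone.

In classical simultaneous approximation, Gallagher [Ga] removed all regularity assumptions. Our main theorem does this for quadrics.

### New results

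Write points as $(x,y)\in\mathbb R^d\times\mathbb R$, and assume that $q(x)=Q(x,0)$ is nondegenerate, as it is in (1.2). For $v\in\mathcal Q=\{v:Q(v,1)=0\}$ put
$$\mathcal N_\psi(v,T)=\#\{(x,y)\in X(\mathbb Z):1\le y\le T,\ \|v-x/y\|<\psi(y)\}.$$
Let $W(\psi)=\{v\in\mathcal Q:\mathcal N_\psi(v,\infty)=\infty\}$. Let $\mathcal A$ be the set of $y\in\mathbb N$ for which $Q(x,y)=m$ is soluble in $x$ modulo every integer. For (1.2) with $d\ge5$ we have $\mathcal A=\mathbb N$. The singular series
$$\mathfrak S(y)=\prod_p\lim_{k\to\infty}p^{-k(d-1)}\#\{x\bmod p^k:Q(x,y)\equiv m \bmod p^k\}$$
vanishes off $\mathcal A$. For $d\ge5$ it is $\asymp1$ for large $y\in\mathcal A$ (Lemma 3.1).

**Theorem A.** *Let $d\ge5$ and $m\ne0$, and let $\psi:\mathbb N\to[0,\infty)$ be any function.*

*(i) The set $W(\psi)$ has full or zero measure in $\mathcal Q$ according as $\sum_{y\in\mathcal A}y^{d-2}\psi(y)^{d-1}$ diverges or converges.*

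*(ii) Suppose that $\psi(y)\to0$, and put $M(T)=\sum_{y\le T}\mathfrak S(y)y^{d-2}\psi(y)^{d-1}$. There is $\delta=\delta(d)>0$ such that for almost every $v\in\mathcal Q$,*
$$\mathcal N_\psi(v,T)=\gamma(v)M(T)+O_{v,\psi}\Big(1+M(T)^{1-\delta}+\sum_{y\le T}\mathfrak S(y)y^{d-2}\psi(y)^d\Big).$$
*Here $\gamma(v)$ is the volume of the unit ball of $\mathbb R^{d-1}$ divided by $\|\nabla_xQ(v,1)\|$.*

*Both statements also hold for $m=0$, provided that either $d\ge6$ or $Q$ is not a sum of three rational hyperbolic planes.*

In the divergent case the last sum in (ii) is $o(M(T))$. It saves a power of $M(T)$ if $\psi(y)\ll y^{-\theta}$ for some $\theta>0$; see (6.2). For $m=0$ the fractions are not required to be reduced.

For example, consider (1.2) with $d\ge5$ and $\psi(y)=1/y$. Almost every $v$ has $\asymp\log\log T$ solutions with $y\le T$ prime.

**Corollary B.** *In the setting of Theorem A, suppose that $\psi\to0$ and that $y^2\psi(y)\to\infty$ along the support of $\psi$. For $0<s<d-1$, the Hausdorff measure $\mathcal H^s(W(\psi))$ is $\infty$ or $0$ according as $\sum_{y\in\mathcal A}y^{d-2}\psi(y)^s$ diverges or converges.*

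**Proposition C.** *Theorem A(i) is false for $d=3$ and for $d=4$.*

With a mild regularity assumption we can count solutions in all the dimensions of [GS].

**Theorem D.** *Let $d\ge3$, $m\neq0$ and $X(\mathbb Z)\neq\emptyset$. There is a positive continuous function $c_X$ on $\partial X$ with the following property. Suppose that $\psi>0$ tends to $0$, that $t^{-A}\psi(t)$ is non-increasing for some $A\ge0$, and that*
$$I(T)=\int_1^Tt^{d-2}\psi(t)^{d-1}dt\to\infty.$$
*Then for almost every $v\in\partial X$, the number of solutions of (1.1) with $\|w\|\le T$ is asymptotic to $c_X(v)I(T)$.*

Every quasi-conformal function is comparable to one satisfying this monotonicity condition: interpolate $\log\psi$ linearly in $\log t$ between powers of $2$. So for quasi-conformal $\psi\to0$ with $I(T)\to\infty$, the count is $\asymp I(T)$. Applying this to $\min(\psi,1/t)$ recovers the divergence theorem of [GS].

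I have not optimised $\delta$. I do not know whether a criterion weighted by the number of points with denominator $y$ holds for arbitrary $\psi$ when $d=3,4$.

### Method

For Theorem A we use the group $\mathrm{SO}(q)$, which fixes $y$. We compute a second moment over its adelic quotient, in the spirit of Rogers and Schmidt.

Counting pairs of points by Siegel's formula goes back to Linnik; see also [BRS]. Sardari [Sa] bounds the variance for a single level $q=N$ of a definite form, with a loss of $N^\varepsilon$. Here we need correlations between different levels, and we can afford no such loss, because $M(T)$ may grow arbitrarily slowly.

Theorem D combines exponential mixing with the transversality estimate of [GS].

## 2. Set-up

### 2.1. From mean to pointwise estimates

**Lemma 2.1.** *Let $f_n\ge0$ be measurable functions on a finite measure space, and let $\gamma\ge0$ be bounded and measurable. Let $a_n,b_n\ge0$ with $b_n\ll a_n$. Write $\mathcal N_T,M_T,E_T$ for the sums of $f_n,a_n,b_n$ over $n\le T$. If $0<\delta<1$ and*
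$$\int(|\mathcal N_T-\gamma M_T|-E_T)_+\ll(1+M_T)^{1-\delta},$$
*then almost everywhere $\mathcal N_T=\gamma M_T+O((1+M_T)^{1-\delta/3}+E_T)$.*

*Proof.* If $M_T$ is bounded, then $\mathcal N_\infty$ is integrable. Otherwise put $b=3/\delta$. For each $j$, take the first and last integers $T$ with $j^b\le M_T<(j+1)^b$, if there are any. At these $T$ the integrand exceeds $j^{b-1}$ on a set of measure $O(j^{-2})$. Apply Borel–Cantelli. Between these two values of $T$, the function $\mathcal N_T$ is monotone, while $M_T$ and $E_T$ vary by $O(j^{b-1})$. ∎

### 2.2. Counting functions

From here to the end of §5, the hypotheses of Theorem A are in force.

Write $Q(x,y)=q(x+yu)-cy^2$ with $u\in\mathbb Q^d$ and $c\in\mathbb Q^\times$. Changing the signs of $Q$ and $m$ if necessary, we assume $c>0$. Choose $\ell\in\mathbb N$ with $\ell u$ and $\ell^2c$ integral. The substitution $\xi=\ell(x+yu)$ turns $Q(x,y)=m$ into
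$$q(\xi)=N_y:=\alpha y^2+\beta,\qquad \xi\in y\ell u+\ell\mathbb Z^d,$$
where $\alpha=\ell^2c$ and $\beta=\ell^2m$. We consider only $y\in\mathcal A$ larger than a suitable constant, so that $N_y\asymp y^2$.

Put $U_{y,p}=y\ell u+\ell\mathbb Z_p^d$ and $B(\xi,\xi')=q(\xi+\xi')-q(\xi)-q(\xi')$. Orthogonality refers to $B$. The *Leray measure* on a fibre of a polynomial map $F$ is the measure $|d\xi/dF|$ on the part of the fibre where $F$ is a submersion. Let $\sigma_p(y)$ be the Leray measure of $\{q=N_y\}\cap U_{y,p}$. A change of variables gives $\prod_p\sigma_p(y)=\ell^{2-d}\mathfrak S(y)$.

Let $\omega$ be the Leray measure on $\mathcal S=\{q=1\}\subset\mathbb R^d$. Fix $s_0\in\mathcal S$, and let $\mathrm{pr}$ be the orthogonal projection onto $s_0^\perp$. Fix a large constant $C_0$.

For $0<\varepsilon\le1$, an *$\varepsilon$-weight* is a smooth $f:s_0^\perp\to[0,1]$ supported in the ball of radius $C_0$, with $\int f\ge1/C_0$, whose derivatives of order $j$ are $O_j(\varepsilon^{-j})$. For $0<\rho\le\rho_0$, where $\rho_0$ is a small constant, define on $\mathcal S$
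$$\phi_\rho(s)=f(\mathrm{pr}(s)/\rho)\,\mathbf 1_{B(s,s_0)>0}.$$
Implied constants may depend on $Q$, $m$ and the constants in this definition. Exponents $C$ in $\varepsilon^{-C}$ depend only on $d$.

Let $G=\mathrm{SO}(q)$, and give $[G]=G(\mathbb Q)\backslash G(\mathbb A)$ its invariant probability measure. Given radii $\rho_y\in(0,\rho_0]$, put
$$F_y(g)=\sum_{\xi\in\mathbb Q^d,\ q(\xi)=N_y}\phi_{\rho_y}\big(g_\infty^{-1}\xi/\sqrt{N_y}\big)\prod_p\mathbf 1_{U_{y,p}}(g_p^{-1}\xi),\qquad \mu_y=\int_{[G]}F_y.$$

Sections 3–5 prove the following key estimate.

**Proposition 2.2.** *Let $\eta=1/(32d)$. For any finite set of $y$ and any radii $\rho_y$, with $M=\sum\mu_y$, we have*
$$\int_{[G]}\Big|\sum_yF_y-M\Big|\ll\varepsilon^{-C}(1+M)^{1-\eta}.$$

### 2.3. The Siegel–Weil integration formula

We use the following standard facts [W, Chapters II–IV], [O].

Let $V$ be the quadric $q=N$ with $N>0$, or a variety of linearly independent pairs $(\xi,\xi')$ with prescribed Gram matrix and $q(\xi)\neq0$. Suppose that $V$ has a rational point, with stabiliser $H$. By Witt's theorem, $G(K)$ is transitive on $V(K)$ for every field $K\supset\mathbb Q$. For $\Phi\ge0$ on $H(\mathbb Q)\backslash G(\mathbb A)$,
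$$\int_{[G]}\sum_{\gamma\in H(\mathbb Q)\backslash G(\mathbb Q)}\Phi(\gamma g)\,dg=\frac12\int_{H(\mathbb A)\backslash G(\mathbb A)}\int_{[H]}\Phi(hg)\,dh\,d\dot g.\tag{2.1}$$
Here $dh$ is the Tamagawa measure, and $H(\mathbb A)\backslash G(\mathbb A)=V(\mathbb A)$ carries the product of the Leray measures. Two cases occur.

* If $H$ is $\mathrm{SO}_n$ or $\mathrm{SO}_n\ltimes\mathbb G_a^n$ with $n\ge3$, then $[H]$ has volume $2$. Thus the mean of the sum of a factorisable function over $V(\mathbb Q)$ is the product of its local Leray integrals.
* If $H=\mathrm{SO}_2\ltimes\mathbb G_a^2$, let $\chi$ be the quadratic character of the torus. One multiplies the local measures on $V$ by $1-\chi(p)/p$, and those on $H$ by its inverse. If $\chi\ne1$, then $[H]$ has volume $2L(1,\chi)$. If $\chi=1$ and $\tau:H\to\mathbb G_m$ is the quotient map, then $\{h\in[H]:|\log|\tau(h)|_{\mathbb A}|\le R\}$ has volume $O(R)$.

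The quadric $q=N_y$ has rational points by Hasse–Minkowski. Using Lemma 3.1 below, we obtain
$$\mu_y=N_y^{(d-2)/2}\prod_p\sigma_p(y)\int\phi_{\rho_y}\,d\omega\asymp y^{d-2}\rho_y^{d-1}.\tag{2.2}$$

## 3. Local estimates

**Lemma 3.1.** *Uniformly in $p$ and $y\in\mathcal A$, we have $\sigma_p(y)=1+O(p^{-3/2})$ and $\sigma_p(y)\gg1$. Moreover, for $N\ne0$ the Leray measure $\omega_N$ on $\{q=N\}$ satisfies*
$$\sum_{a\in(\mathbb Z/p^k)^d}\omega_N(a+p^k\mathbb Z_p^d)^2\ll p^{-k(d-1)}.\tag{3.1}$$

*Proof.* Normalised Gauss sums of $q$ modulo $p^k$ are $O(p^{-kd/2})$. Hence, uniformly in nonzero $N\in\mathbb Z_p$,
$$\omega_N(\mathbb Z_p^d)=1+O\Big(\sum_{k\ge1}p^{k-kd/2}\Big)=1+O(p^{-3/2}).$$
This gives the first claim, and the second for all but finitely many $p$.

For each remaining $p$, let $p^j\|\ell$ and fix a large $J$. If some solution in $U_{y,p}$ is nonzero modulo $p^J$, Hensel's lemma bounds $\sigma_p(y)$ from below. Otherwise $U_{y,p}=p^j\mathbb Z_p^d$ and $p^{2J}\mid N_y$. Since $d\ge5$, there is a primitive isotropic $z\in\mathbb Z_p^d$. Hensel's lemma at $p^jz$ then produces a solution in $U_{y,p}$ that is nonzero modulo $p^J$, a contradiction.

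For primitive $a$, Hensel's lemma gives $\omega_N(a+p^k\mathbb Z_p^d)\ll p^{-k(d-1)}$. Also $\omega_N(p^jE)=p^{-j(d-2)}\omega_{N/p^{2j}}(E)$. So a class with $\gcd(a,p^k)=p^j$ has mass $O(p^{j-k(d-1)})$, and all such classes together have mass $O(p^{-j(d-2)})$. Multiplying these bounds and summing over $0\le j\le k$ gives (3.1). ∎

Fix $y\ge y'$, and write $N=N_y$, $N'=N_{y'}$. For $t\in\mathbb Z$ put $D=t^2-4NN'$. Let $V_t$ be the variety of linearly independent pairs with
$$q(\xi)=N,\qquad q(\xi')=N',\qquad B(\xi,\xi')=t.$$
Let $R_p(t)$ be the Leray measure of $V_t(\mathbb Q_p)\cap(U_{y,p}\times U_{y',p})$, divided by $\sigma_p(y)\sigma_p(y')$. Define $R_\infty(t)$ in the same way, with the real weights of $F_y$ and $F_{y'}$ in place of the indicator functions. Put
$$\mathcal E(n)=\prod_{p\mid n}(1+p^{-1/5}).$$

The Gram map is a submersion exactly at independent pairs, and for $D\ne0$ every pair in the fibre is independent. So, at each place, the normalised Leray integral equals the density of $B(\xi,\xi')$ at $t$ when $D\ne0$. When $D=0$ it is at most that density, as one sees by exhausting the independent pairs by compact sets.

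**Lemma 3.2.** *For all $t$ we have $R_p(t)\le1+O(p^{-1/2})$. There are functions $r_n\ll1$ of period $n$, with $r_1=1$ and with $r_n$ of mean zero for $n>1$, such that for $D\neq0$,*
$$\prod_pR_p(t)=\sum_nr_n(t),\qquad\sum_nn^{1/4}|r_n(t)|\ll\mathcal E(D).$$

*Proof.* Let $\xi,\xi'$ be independent random vectors whose laws are the normalised Leray measures on $\{q=N\}\cap U_{y,p}$ and $\{q=N'\}\cap U_{y',p}$. Put $R_{p,k}(t)=p^k\Pr(B(\xi,\xi')\equiv t\bmod p^k)$, and for $k\ge1$ put
$$r_{p^k}(t)=R_{p,k}(t)-R_{p,k-1}(t)=\sum_{a\in(\mathbb Z/p^k)^\times}\mathbb E\,e^{2\pi ia(B(\xi,\xi')-t)/p^k}.$$
By Plancherel, the matrix $(e^{2\pi iaB(\xi,\xi')/p^k})$, indexed by $(\mathbb Z/p^k)^d$, has operator norm $O(p^{kd/2})$. With (3.1) this gives
$$|r_{p^k}(t)|\ll p^{k+kd/2-k(d-1)}\le p^{-k/2}.$$
This proves the first claim. Extend $r_n$ multiplicatively in $n$. It is uniformly bounded, and has mean zero for $n>1$ by the Chinese remainder theorem.

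Suppose that $p\nmid2\ell D\det B$. Hensel's lemma and Witt's theorem give, for every $k\ge1$,
$$\sigma_p(y)\sigma_p(y')R_{p,k}(t)=p^{3-2d}\frac{|\mathrm{SO}_d(\mathbb F_p)|}{|\mathrm{SO}_{d-2}(\mathbb F_p)|}=1+O(p^{-2}),$$
because $d-2\ge3$. So $r_p(t)\ll p^{-3/2}$, and $r_{p^k}(t)=0$ for $k\ge2$.

Thus $\sum_{k\ge1}p^{k/4}|r_{p^k}(t)|$ is $O(p^{-5/4})$ for these primes, and $O(p^{-1/4})$ for all primes. Take the Euler product. ∎

Put $L=yy'\max(\rho_y,\rho_{y'})^2$.

**Lemma 3.3.** *We have $R_\infty(t)\le J(t)$, where $J$ is a probability density on $\mathbb R$, supported in $|t-2\sqrt{NN'}|\ll L$, with*
$$J(t)\ll\varepsilon^{-C}L^{-1},\qquad|J(t)-J(t')|\ll\varepsilon^{-C}L^{-3/2}|t-t'|^{1/2}.$$

*Proof.* Let $\rho\ge\rho'$ be the two radii. Let $s,s'$ be independent, with laws proportional to $\phi_\rho\omega$ and $\phi_{\rho'}\omega$. We take $J$ to be the density of $\sqrt{NN'}B(s,s')$.

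Condition on $s'$, and write
$$s=\sqrt{1-\rho^2q(\zeta)}\,s'+\rho\zeta,\qquad\zeta\in s'^\perp.$$
The density of $\zeta$ has bounded support, and its derivatives of order $j$ are $O_j(\varepsilon^{-j})$. The forms $q|_{s'^\perp}$ are uniformly nondegenerate. By stationary phase,
$$\mathbb E\,e^{i\lambda q(\zeta)}\ll\varepsilon^{-C}(1+|\lambda|)^{-(d-1)/2}.$$
Since $(d-1)/2\ge2$, Fourier inversion shows that $q(\zeta)$ has a bounded $\frac12$-Hölder density, of norm $O(\varepsilon^{-C})$. Now change variables using $B(s,s')=2\sqrt{1-\rho^2q(\zeta)}$, and average over $s'$. ∎

## 4. Correlation of two denominators

### 4.1. A truncation

Call $y$ *split* if $d=5$ and $\xi^\perp$ is a sum of two rational hyperbolic planes for rational $\xi$ with $q(\xi)=N_y$. In this case $F_y$ need not be square integrable.

For $g\in G(\mathbb A)$, let $\Lambda_g=\mathbb Q^d\cap\bigcap_pg_p\mathbb Z_p^d$, with the norm $\|g_\infty^{-1}\cdot\|$. This lattice has covolume one, and $q$ is integral on it. For split $y$, define $F_y^\flat$ by deleting from $F_y$ the terms $\xi$ for which $\Lambda_g\cap\xi^\perp$ has a nonzero vector shorter than $y^{-5}$. For all other $y$ put $F_y^\flat=F_y$.

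**Lemma 4.1.** $\int_{[G]}(F_y-F_y^\flat)\ll y^{-2}$.

*Proof.* Let $y$ be split, and apply (2.1) with $H=\mathrm{SO}(\xi^\perp)$. Fix $g$ for which the term $\xi$ of $F_y(g)$ is nonzero. Since $\mu_y\ll y^3$, it suffices to show that $\xi$ is deleted at $hg$ for a proportion $O(y^{-5})$ of $h\in[H]$.

Embed $\Lambda_g\cap\xi^\perp$ in a maximal integral lattice $\Lambda'\subset\xi^\perp$. Then $\Lambda_{hg}\cap\xi^\perp\subset h_f\Lambda'$, where $h_f$ is the finite part of $h$. All maximal lattices in $\xi^\perp$ are isometric to $(M_2(\mathbb Z),\det)$.

Since $g_\infty^{-1}\xi/\sqrt{N_y}$ is near $s_0$, we can identify its orthogonal complement with $(M_2(\mathbb R),\det)$ with bounded distortion of norms. The random lattice $(hg)_\infty^{-1}h_f\Lambda'$ then has an $\mathrm{SO}(2,2)$-invariant law on the space of lattices isometric to $M_2(\mathbb Z)$. This space is $(\mathrm{SL}_2(\mathbb R)/\mathrm{SL}_2(\mathbb Z))^2$. So the lattice is the tensor product of two Haar-random unimodular planar lattices.

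By taking reduced bases, its minimum is comparable to the product of their minima. Each of these is less than $r$ with probability $O(r^2)$. Hence the product is $O(y^{-5})$ with probability $O(y^{-5})$. ∎

### 4.2. Independent pairs

Let $\Sigma_t$ be the contribution of $V_t(\mathbb Q)$ to $\int F_y^\flat F_{y'}^\flat$. Define
$$\mathcal W(t)=\begin{cases}\mathcal E(D),&D\ne0,\\ \mathcal E(NN')\log y,&D=0,\ m\ne0,\\ \mathcal E(NN'),&D=0,\ m=0.\end{cases}$$
For $D\ne0$ the stabiliser is $\mathrm{SO}_{d-2}$. So (2.1) and Lemmas 3.2 and 3.3 give
$$\Sigma_t\le\mu_y\mu_{y'}J(t)\sum_nr_n(t).\tag{4.1}$$

**Lemma 4.2.** *For every $t$ we have $\Sigma_t\ll\mu_y\mu_{y'}J(t)\mathcal W(t)$.*

*Proof.* By (4.1) we may assume $D=0$. Let $(\xi,\xi')\in V_t(\mathbb Q)$. Then $z=2N\xi'-t\xi$ is a nonzero isotropic vector of $\xi^\perp$, and the stabiliser is $H=\mathrm{SO}_{d-3}\ltimes\mathbb G_a^{d-3}$.

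Let $p\nmid2\ell NN'\det B$. A vector of $\mathbb Z_p^d$ with $q=N$ splits off orthogonally. Let $n_p$ be the number of nonzero isotropic vectors modulo $p$ in its complement. Summing over the valuation of $z$ gives
$$\sigma_p(y')R_p(t)=\frac{p^{2-d}n_p}{1-p^{3-d}}.$$
For $d\ge6$ this is $1+O(p^{-2})$. Using Lemma 3.2 at the other primes, we get $\prod_pR_p(t)\ll\mathcal E(NN')$, and (2.1) proves the claim.

For $d=5$ we have $n_p=p^3+\chi(p)(p^2-p)-1$. In the same way,
$$\prod_p(1-\chi(p)/p)R_p(t)\ll\mathcal E(NN').$$
It remains to bound the inner volume in (2.1).

If $y$ is not split, then $\chi$ is nontrivial of conductor $O(N)$, so the volume is $2L(1,\chi)\ll\log y$. If $m=0$, then $Q$ is rationally the sum of $\xi^\perp$ and a hyperbolic plane. By hypothesis $y$ is then not split, and $\chi$ is fixed, so the volume is $O(1)$.

Now let $y$ be split. Fix $g$ for which the pair has nonzero weight. We must show that the set of $h\in[H]$ for which $\xi$ is retained at $hg$ has volume $O(\log y)$. We may assume that it contains $h=1$.

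The functional $B(\xi,\cdot)$ is integral on $\Lambda_g$, so $\Lambda=\Lambda_g\cap\xi^\perp$ has covolume $O(y)$. Its minimum is at least $y^{-5}$. Hence it has a basis of vectors of length $y^{O(1)}$, in which $q$ and $z$ have integer coefficients of size $y^{O(1)}$.

There are two rational isotropic planes $\Pi_\pm\subset\xi^\perp$ containing $z$. They are found by factoring the binary form on $(\xi^\perp\cap z^\perp)/z$. So the lattices $\Lambda\cap\Pi_\pm$ have covolume at most $y^{O(1)}$.

The group $H$ acts on $\wedge^2\Pi_\pm$ by $\tau^{\pm1}$. Replacing $g$ by $hg$ therefore multiplies the two covolumes by $|\tau(h)|_{\mathbb A}^{\mp1}$. If $\xi$ is retained, both remain $\gg y^{-10}$ by Minkowski's theorem. Thus $|\log|\tau(h)|_{\mathbb A}|\ll\log y$, and this set has volume $O(\log y)$. ∎

Let $\mathcal I$ be the set of integers within $C_1(1+L)$ of $2\sqrt{NN'}$, where the constant $C_1\ge1$ is large enough to cover the support of $J$. Put
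$$\mathcal W^*(y,y')=\Big(\frac1{1+L}\sum_{t\in\mathcal I}\mathcal W(t)^{1/\eta}\Big)^{\eta}\gg1.$$

**Lemma 4.3.** *We have*
$$\sum_t\Sigma_t\le\mu_y\mu_{y'}\Big(1+O\big(\varepsilon^{-C}(L^{-1/16}+L^{-1})\,\mathcal W^*(y,y')\big)\Big).$$

*Proof.* For $L\le1$, use Lemma 4.2 and the bound for $J$.

Let $L>1$. By Lemma 3.2 and Hölder's inequality, the terms $n>L^{1/4}$ in (4.1) contribute a relative error $O(\varepsilon^{-C}L^{-1/16}\mathcal W^*)$.

There are at most two $t$ with $D=0$. By Lemma 4.2 they contribute a relative error $O(\varepsilon^{-C}L^{\eta-1}\mathcal W^*)$. Inserting $J(t)\sum_{n\le L^{1/4}}r_n(t)$ at these $t$ costs $O(\varepsilon^{-C}L^{-3/4})$.

We are left with $\sum_{n\le L^{1/4}}\sum_{t\in\mathbb Z}J(t)r_n(t)$. By Lemma 3.3, the term $n=1$ is $1+O(\varepsilon^{-C}L^{-1/2})$. For $n>1$, split the sum over $t$ into complete periods. As $r_n$ has mean zero, the sum is $O(\varepsilon^{-C}(n/L)^{1/2})$. These errors total $O(\varepsilon^{-C}L^{-1/8})$. ∎

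### 4.3. Dependent pairs

A linearly dependent pair with nonzero weight and $y'\le y$ has the form $(a\xi_0,b\xi_0)$. Here $1\le b\le a$ are coprime, $\xi_0\in\Lambda_g$ and $q(\xi_0)=N_y/a^2$. The triple $(y,a,b)$ determines $y'$.

Drop the congruence conditions and the second weight, and apply (2.1) to $\xi_0$. For fixed $y$, the dependent pairs then contribute to $\sum_{y'\le y}\int F_y^\flat F_{y'}^\flat$ at most
$$\ll\mu_y\sum_{a\ge1}\sum_{b\le a}a^{2-d}\ll\mu_y.\tag{4.2}$$

## 5. Proof of Proposition 2.2

The weights $\mathcal W$ are unbounded, but their moments are bounded.

**Lemma 5.1.** *Let $1\le Y'\le Y$ and $1\le K\ll Y^2$, and write $t=2\alpha yy'+k$. Then*
$$\sum_{Y\le y<2Y}\ \sum_{Y'\le y'<2Y'}\ \sum_{|k|\le K}\mathcal W(t)^{1/\eta}\ll YY'K.$$

*Proof.* We have
$$D=k^2+4\alpha kyy'-4\alpha\beta(y^2+y'^2)-4\beta^2\ll Y^4.$$
Below, $n$ runs over squarefree integers. For $D\ne0$, the divisor bound gives
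$$\mathcal E(D)^{1/\eta}\ll\sum_{n\mid D}n^{-1/6}\ll1+\sum_{n\mid D,\ n\le Y}n^{-1/6}.$$

Suppose that $m\ne0$, and fix $y'$ and $k$. Then $D$ is a quadratic polynomial in $y$ with fixed nonzero leading coefficient. It has $O(d_2(n))$ roots modulo $n$, where $d_2$ is the divisor function. So the $y$ with $D\ne0$ contribute $\ll Y\sum_n d_2(n)n^{-7/6}\ll Y$. At most two $y$ have $D=0$, and for these $\mathcal W^{1/\eta}\ll Y$.

Suppose that $m=0$, so that $D=k(k+4\alpha yy')$. For $k\neq0$ there are at most $\gcd(n,k)$ roots $y$ modulo $n$. The average of $\gcd(n,k)$ over $0<|k|\le K$ is $O(d_2(n))$, so the same argument applies. For $k=0$ we have $\mathcal W\ll\mathcal E(y)\mathcal E(y')$, and the contribution is $O(YY')$. ∎

Partition the given set of $y$ into classes
$$S=S(A,\rho)=\{y:\rho\le\rho_y<2\rho,\ Y\le y<2Y\},\qquad Y=A/\rho,$$
where $A$ and $\rho$ are integral powers of $2$. By (2.2),
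$$M_S:=\sum_{y\in S}\mu_y\asymp|S|A^{d-1}/Y\le A^{d-1}.\tag{5.1}$$

Take two classes $S,S'$ with $Y\ge Y'$, and put $\Delta=\max(\rho/\rho',\rho'/\rho)$. On $S\times S'$,
$$L\asymp AA'\Delta,\qquad Y/Y'\le\Delta A/A'.$$
Since $2\sqrt{NN'}=2\alpha yy'+O(Y/Y')$, we can apply Lemma 5.1 with $K\asymp L+Y/Y'$. As $K/(1+L)\ll Y/Y'$, Hölder's inequality gives
$$\sum_{S\times S'}\mathcal W^*(y,y')\ll(|S||S'|)^{1-\eta}Y^{2\eta}.$$

By (5.1), the errors in Lemma 4.3 for this pair of classes therefore sum to
$$\ll\varepsilon^{-C}(M_SM_{S'})^{1-\eta}(AA')^{(d-1)\eta}(Y/Y')^\eta\,(L^{-1/16}+L^{-1})\ll\varepsilon^{-C}\Delta^{-1/32}b_Sb_{S'},$$
where
$$b_S=\begin{cases}M_S^{1-\eta}A^{-1/32},&A\ge1,\\ M_S^{1-\eta}A^{(d-2)\eta-1},&A<1.\end{cases}$$
For $A<1$, (5.1) gives $b_S\ll M_S^{1/2}A^{(d-1)/2-\eta-1}\le M_S^{1/2}A^{1/32}$. So for every $A$,
$$\sum_\rho b_{S(A,\rho)}^2\ll\min(A,A^{-1})^{1/16}\,(M+M^{2-2\eta}).$$

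The kernel $\Delta^{-1/32}$ has bounded row and column sums over dyadic $\rho,\rho'$, so it is bounded on $\ell^2$. Sum first over $\rho,\rho'$ and then over $A,A'$. Adding (4.2), we find that $F^\flat=\sum_yF_y^\flat$ satisfies
$$\int(F^\flat)^2\le M^2+O\big(\varepsilon^{-C}(M+M^{2-2\eta})\big).$$
By Lemma 4.1, $\int F^\flat=M+O(1)$. Hence
$$\int(F^\flat-M)^2\ll\varepsilon^{-C}(M+M^{2-2\eta}).$$
Cauchy–Schwarz and Lemma 4.1 now give Proposition 2.2. ∎

## 6. Proofs of Theorem A, Corollary B and Proposition C

**Proof of Theorem A(ii).** The map $g\mapsto v(g)=\sqrt c\,gs_0-u$ is a surjective submersion $G(\mathbb R)\to\mathcal Q$. It therefore suffices to treat almost every $g$ in a compact set $\Omega\subset G(\mathbb R)$. Constants may now depend on $\Omega$.

The functions $F_y$ are right invariant under the compact open congruence subgroup $K_\ell\subset G(\widehat{\mathbb Z})$ of level $\ell$. The map $\Omega\times K_\ell\to[G]$ has fibres of bounded size. So every right $K_\ell$-invariant $\Phi\ge0$ on $[G]$ satisfies
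$$\int_\Omega\Phi(g)\,dg\ll\int_{[G]}\Phi.\tag{6.1}$$

We may discard finitely many $y$, and all $y\notin\mathcal A$. Suppose first that $\psi(y)\ge y^{-3/2}$. For $(x,y)\in X(\mathbb Z)$ put $s=g^{-1}\xi/\sqrt{N_y}$. Then
$$x/y-v(g)=\sqrt c\,g\big(\sqrt{1+m/(cy^2)}\;s-s_0\big).$$
Every solution has $\|s-s_0\|\ll\psi(y)$. In this range the right side equals $\sqrt c\,g\,\mathrm{pr}(s)+O(\psi(y)^2+y^{-2})$. Put
$$E_g=\{\zeta\in s_0^\perp:\|\sqrt c\,g\zeta\|<1\},\qquad\theta_y=\psi(y)+y^{-1/2},\qquad\rho_y^\pm=(1\pm C_2\theta_y)\psi(y),$$
with $C_2$ a large constant. All solutions have $B(s,s_0)>0$, and among points with this property
$$\mathrm{pr}(s)\in\rho_y^-E_g\ \Longrightarrow\ \|v(g)-x/y\|<\psi(y)\ \Longrightarrow\ \mathrm{pr}(s)\in\rho_y^+E_g.$$

Apply the second implication to the function $y^{-3/2}$, and use (2.2) and (6.1). Since $\sum y^{d-2-3(d-1)/2}<\infty$, the $y$ with $\psi(y)<y^{-3/2}$ give finitely many solutions for almost every $g$. They also contribute $O(1)$ to $M(T)$. We discard them.

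Partition $\Omega$ into $O(\varepsilon^{-C})$ pieces of diameter at most $\varepsilon$. For each piece choose $\varepsilon$-weights with $f^-\le\mathbf 1_{E_g}\le f^+$ throughout the piece and $\int(f^+-f^-)\ll\varepsilon$. With the radii $\rho_y^\pm$, we have on that piece
$$\sum_{y\le T}F_y^-(g)\le\mathcal N_\psi(v(g),T)\le\sum_{y\le T}F_y^+(g).$$
The measure $\omega$ is $G(\mathbb R)$-invariant, and equals surface measure divided by $\|\nabla q\|$. Also $\nabla_xQ(v(g),1)=\sqrt c\,\nabla q(gs_0)$. Hence (2.2) gives
$$\mu_y^\pm=\gamma(v(g))\,\mathfrak S(y)y^{d-2}\psi(y)^{d-1}\big(1+O(\varepsilon+\theta_y)\big).$$

Let $E(T)$ be a large constant times $\sum_{y\le T}\mathfrak S(y)y^{d-2}\psi(y)^{d-1}\theta_y$. Apply Proposition 2.2 and (6.1) on every piece, and add. Writing $M=M(T)$, we get
$$\int_\Omega\big(|\mathcal N_\psi(v(g),T)-\gamma(v(g))M|-E(T)\big)_+\,dg\ll\varepsilon M+\varepsilon^{-C}(1+M)^{1-\eta}.$$
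Take $\varepsilon$ to be a small constant times $(1+M)^{-\eta/(C+1)}$, and apply Lemma 2.1.

Finally, for $0<\theta\le1$, splitting the sum at $y=(1+M)^{1/d}$ gives
$$\sum_{y\le T}\mathfrak S(y)y^{d-2}\psi(y)^{d-1}y^{-\theta}\ll(1+M)^{1-\theta/d}.\tag{6.2}$$
This absorbs the part of $E(T)$ coming from $y^{-1/2}$. ∎

**Proof of Theorem A(i).** We may set $\psi=0$ off $\mathcal A$. If the series converges, then $\psi\to0$, and (ii) gives a bounded count almost everywhere. If it diverges, it still diverges for $\min(\psi,y^{-1/2})$, because $y^{d-2-(d-1)/2}\ge1$. Apply (ii) to this function. ∎

**Proof of Corollary B.** A fixed compact set contains $O(y^{d-2})$ points $x/y$ with $(x,y)\in X(\mathbb Z)$ and given $y$. This follows from (2.1) and (6.1), with a fixed test function in place of $\phi_\rho$. The convergence case follows by covering.

Each such point lies within $O(y^{-2})=o(\psi(y))$ of $\mathcal Q$. So $W(\psi)$ contains the limsup set of the balls of radius $\psi(y)/2$ about the nearest points of $\mathcal Q$. If the series diverges, Theorem A(i) applies to every positive multiple of $\psi^{s/(d-1)}$. Thus the limsup set of these balls has full measure once their radii are raised to the power $s/(d-1)$. The mass transference principle [BV, Theorem 2], applied in local charts, says that the original limsup set then has infinite $\mathcal H^s$-measure. ∎

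**Proof of Proposition C.** Take $x_1^2+\dots+x_d^2-y^2=-1$ and $y_k=2\cdot4^k+1$ for $k\ge1$. Then $y_k^2-1=4^{k+1}n$ with $n=4^k+1$. This is a sum of two squares, so $y_k\in\mathcal A$.

Its number of representations as a sum of three squares equals that of $n$, which is at most $n^{1/2+o(1)}$. As a sum of four squares it has $24\sum_{a\mid n}a\le n^{1+o(1)}$ representations. So for $d=3,4$ there are at most $y_k^{(d-2)/2+o(1)}$ points with denominator $y_k$.

Let $\psi(y_k)=y_k^{-(d-2)/(d-1)}$, and let $\psi=0$ elsewhere. The series in Theorem A(i) diverges. The corresponding caps have total measure $\ll\sum_ky_k^{-(d-2)/2+o(1)}<\infty$, so $W(\psi)$ is null. ∎

## 7. Proof of Theorem D

This section uses only Lemma 2.1 from the preceding ones, and we reset the notation. The letter $\delta$ denotes small positive constants.

### 7.1. Reduction to functions on the group

As in [GS], choose real coordinates with $Q(w_1,s,w_{d+1})=2w_1w_{d+1}+q_1(s)$, where $s\in\mathbb R^{d-1}$. Put
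$$G=\mathrm{SO}(Q)(\mathbb R)^\circ,\qquad w_0=(1,0,m/2),\qquad H=\mathrm{Stab}_G(w_0),$$
and let $\Gamma\subset G$ be the stabiliser of the original integer lattice.

Let $a_t=\mathrm{diag}(e^t,1,\dots,1,e^{-t})$, and let $U=\{u(s)\}$ be its contracting horospherical group. It is parametrised so that
$$a_tu(s)w_0=\big(e^t,\ s,\ e^{-t}(m-q_1(s))/2\big),\qquad u(s)a_t=a_tu(e^ts).$$
The group $\mathcal B=\{a_tu(s)\}$ acts simply transitively on $X^+=X\cap\{w_1>0\}$. We use the coordinates $(t,s)$ on $X^+$, in which the invariant measure is $dt\,ds$.

For $f\in C_c^\infty(X^+)$, define a function on $G/\Gamma$ by $\hat f(g)=\sum_{w\in X(\mathbb Z)}f(gw)$. Fix a smooth $\beta\ge0$ on $H$ with integral $1$, supported near the identity. Put $\tilde f(bh)=f(bw_0)\beta(h)$ for $b\in\mathcal B$, $h\in H$, and $\tilde f=0$ elsewhere. For $z\in G$ put
$$P_zf(g)=\sum_{\gamma\in\Gamma}\tilde f(g\gamma z^{-1}).$$
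The mean of $P_zf$ is a constant multiple of $\int f$, independent of $z$.

The set $X(\mathbb Z)\cap Gw_0$ is nonempty, since $X=\pm Gw_0$. By [BH] it is a finite union of orbits $\Gamma g_j^{-1}w_0$, and each $H\cap g_j\Gamma g_j^{-1}$ is an arithmetic lattice in the semisimple group $H$. Let $\mathcal F_j\subset H$ be fundamental domains for these lattices. Since $f(gw_0)=\int_H\tilde f(gh^{-1})\,dh$, we have
$$\hat f=\int P_zf\,d\nu(z),\tag{7.1}$$
where $\nu$ is the sum of the Haar measures on the sets $\mathcal F_jg_j$. Choosing each $\mathcal F_j$ inside finitely many translates of Siegel sets, we have $\int\|z\|^\theta d\nu(z)<\infty$ for small $\theta>0$. In particular $\hat f$ has mean $\kappa\int f$ for a constant $\kappa>0$.

We use two known estimates.

**Exponential mixing** ([KMa, §2.4]; see [KS] for the spectral gap in signature $(2,2)$). Let $n(g)$ be the least of the norms of $\mathrm{Ad}\,g$ on the simple factors of the Lie algebra. For smooth compactly supported functions on $G/\Gamma$,
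$$|\mathrm{Cov}(g\cdot\Phi,\Phi')|\ll n(g)^{-\delta}\,\mathrm{Sob}(\Phi)\,\mathrm{Sob}(\Phi'),$$
where $\mathrm{Sob}$ is a Sobolev norm of some fixed order $l$.

If $f$ is supported in a fixed compact set, the sum defining $P_zf$ has $O(\|z\|^C)$ nonzero terms. Indeed, any two contributing $\gamma$ differ by an element of $\Gamma$ of norm $O(\|z\|^2)$. So $\mathrm{Sob}(P_zf)\ll\|z\|^C\|f\|_{C^l}$.

**Transversality** ([GS, Proposition 3.2 and Lemma 3.4], arXiv numbering). Let $\Psi,\Psi'\subset U$, $A_0\subset\{a_t\}$, $H_0\subset H$ and $\mathcal O\subset G$ lie in a sufficiently small neighbourhood of the identity. For large $\tau$ and all $g\in G$,
$$\mathrm{vol}(\Psi A_0H_0g\cap a_\tau\Psi'A_0H_0)\ll e^{-(d-1)\tau}\,\mathrm{vol}(\Psi)\,\mathrm{vol}(\Psi'),\qquad\mathrm{vol}(\mathcal Oa_\tau\mathcal O)\ll e^{(d-1)\tau}.\tag{7.2}$$

### 7.2. A strong law

**Lemma 7.1.** *Fix a small $\varepsilon>0$ and nonnegative functions $\varphi\in C_c^\infty(-\varepsilon,\varepsilon)$ and $\phi\in C_c^\infty(\mathbb R^{d-1})$. For arbitrary $r_k\ge0$, $k\ge1$, put*
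$$f_k(t,s)=\varphi(t-k\varepsilon)\phi(s/r_k),$$
*with $f_k=0$ if $r_k=0$. Let $M_K=\sum_{k\le K}r_k^{d-1}$. Then for almost every $g$,*
$$\sum_{k\le K}\hat f_k(g)=\kappa M_K\int\varphi\int\phi+O_g\big((1+M_K)^{1-\delta}\big).$$

*Proof.* Write $v_k=r_k^{d-1}$ and $C_{kk'}=|\mathrm{Cov}(P_zf_k,P_zf_{k'})|$. We claim that
$$\mathrm{Var}\Big(\sum_{k\le K}P_zf_k\Big)\ll\|z\|^C(1+M_K)^{2-\delta}.\tag{7.3}$$
By the triangle inequality in $L^2$, we may treat $r_k>r_0$ and $0<r_k\le r_0$ separately, where $r_0$ is a small constant.

*Large radii.* At the point $a_{k\varepsilon}u(s)a_tw_0$, the function $f_k$ equals $\varphi(t)\phi(e^ts/r_k)$. Take a partition of unity in $s$ by integer translates of one bump function. This writes $f_k$ as a sum of translates, by elements $a_{k\varepsilon}u(j)$, of functions with uniformly bounded supports and derivatives. Here $j\in\mathbb Z^{d-1}$ and $\|j\|\ll r_k$.

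On each simple factor, $\|\mathrm{Ad}\,u(j)\|\gg1+|\lambda(j)|$ for some nonzero linear form $\lambda$. So mixing gives $C_{kk}\ll\|z\|^Cv_k^{2-\delta}$.

For $u,u'\in U$, the operator $\mathrm{Ad}(ua_\tau u')$ has the eigenvalue $e^{|\tau|}$ on each simple factor. So mixing also gives $C_{kk'}\ll\|z\|^Cv_kv_{k'}e^{-\delta|k-k'|}$.

Combining this with $C_{kk'}\le(C_{kk}C_{k'k'})^{1/2}$, we obtain
$$C_{kk'}\ll\|z\|^C(v_kv_{k'})^{1-\delta}e^{-\delta|k-k'|}$$
for a smaller $\delta$. The sum over $k,k'\le K$ is $O(\|z\|^CM_K^{2-2\delta})$.

*Small radii.* We have $0\le P_zf_k\ll\|z\|^C$, and hence $C_{kk'}\ll\|z\|^C(v_kv_{k'})^{1/2}$. Now let $\tau=(k'-k)\varepsilon$ be large. Unfolding gives
$$\int P_zf_k\,P_zf_{k'}=\sum_{\gamma\in z\Gamma z^{-1}}\int_G\tilde f_k(g)\tilde f_{k'}(g\gamma)\,dg.$$
The support of $\tilde f_k$ lies in $a_{k\varepsilon}\Psi_kA_0H_0$, with $\mathrm{vol}(\Psi_k)\ll v_k$. By (7.2), each term is $O(v_kv_{k'}e^{-(d-1)\tau})$.

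Only $\gamma\in\mathcal Oa_\tau\mathcal O$ contribute, for a small neighbourhood $\mathcal O$ of the identity. The sets $\mathcal O\gamma$ overlap with multiplicity $O(\|z\|^C)$. So by (7.2) there are $O(\|z\|^Ce^{(d-1)\tau})$ terms, and $C_{kk'}\ll\|z\|^Cv_kv_{k'}$.

On the other hand, mixing gives $C_{kk'}\ll\|z\|^C(v_kv_{k'})^{-l}e^{-\delta|k-k'|}$. A weighted geometric mean of these two bounds gives
$$C_{kk'}\ll\|z\|^C(v_kv_{k'})^{1/2}e^{-\delta|k-k'|}.$$
The sum over $k,k'\le K$ is $O(\|z\|^CM_K)$. This proves (7.3).

The $L^1$ distance of $\sum_{k\le K}P_zf_k$ from its mean is trivially $O(M_K)$. Interpolating with (7.3), it is $O(\|z\|^\theta(1+M_K)^{1-\delta})$. Integrate this using (7.1), and apply Lemma 2.1. ∎

### 7.3. Conclusion

Let $e_1=(1,0,0)$, $\lambda_g=\|g^{-1}e_1\|$ and $v=g^{-1}e_1/\lambda_g$. Every point of $\partial X$ has the form $\pm v$, and the count is symmetric under this sign. So it suffices to treat almost every $g$ in a compact set.

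For $w\in X$, the conditions $\|w\|\to\infty$ and $w/\|w\|\to v$ say that $gw=(t,s)\in X^+$ with $t\to\infty$ and $e^{-t}s\to0$. In this regime, Taylor expansion gives
$$\|w\|=(1+o(1))\lambda_ge^t,\qquad e^t\big\|w/\|w\|-v\big\|=(1+o(1))|s|_g+O(e^{-t}).\tag{7.4}$$
Here $|s|_g$ is $\lambda_g^{-1}$ times the Euclidean distance from $g^{-1}(0,s,0)$ to $\mathbb Rv$. It is a norm depending smoothly on $g$.

Restrict $g$ to the $\varepsilon$-ball about some $g_*$. Put $\lambda=\lambda_{g_*}$ and $r_k=e^{k\varepsilon}\psi(\lambda e^{k\varepsilon})$. By hypothesis $\psi(t')\le(t'/t)^A\psi(t)$ for $t'\ge t$. So there are constants $C$ and $j\in\mathbb N$, independent of $\varepsilon$, such that in the regime of (7.4),
$$(1-C\varepsilon)r_{k+j}\le e^t\psi(\|w\|)\le(1+C\varepsilon)r_{k-j}\qquad\text{whenever }|t-k\varepsilon|<\varepsilon.$$

Choose $\varphi$ with $\sum_{k\in\mathbb Z}\varphi(t-k\varepsilon)=1$, so that $\int\varphi=\varepsilon$. Choose smooth $0\le\phi^-\le\mathbf 1_{|s|_{g_*}<1}\le\phi^+$ with $\int(\phi^+-\phi^-)<\varepsilon$. After enlarging $C$ and $j$, let $f_k^\pm$ be the functions of Lemma 7.1 formed with $\phi^\pm$ and
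$$r_k^\pm=\max\big(0,\ (1\pm C\varepsilon)r_{k\mp j}\pm e^{-k\varepsilon/2}\big).$$
Put $K=\lfloor\varepsilon^{-1}\log(T/\lambda)\rfloor$. By (7.4), up to an error bounded in $T$, our count lies between $\sum_{k\le K-j}\hat f_k^-(g)$ and $\sum_{k\le K+j}\hat f_k^+(g)$.

The hypothesis on $\psi$ bounds $\varepsilon r_k^{d-1}$ above by the integral of $(e^t\psi(\lambda e^t))^{d-1}$ over the preceding interval of length $\varepsilon$, and below by the integral over the following one, up to factors $1+O(\varepsilon)$. It also gives $T^{d-1}\psi(T)^{d-1}\ll I(T)$ for $T\ge2$, and so $I(e^{O(\varepsilon)}T)=(1+O(\varepsilon))I(T)$. Therefore
$$\varepsilon\sum_{k\le K\pm j}(r_k^\pm)^{d-1}=(1+O(\varepsilon))\lambda^{1-d}I(T)+O_\varepsilon(1).$$

By Lemma 7.1, for almost every $g$ in the ball, the upper and lower limits of the count divided by $I(T)$ are within $O(\varepsilon)$ of
$$\kappa\,\lambda_g^{1-d}\,\mathrm{vol}\{s:|s|_g<1\}.$$
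Cover the compact set by finitely many such balls, and let $\varepsilon\to0$ along a sequence. The limit then exists almost everywhere and equals this expression.

The expression is positive, continuous in $g$, and independent of $\psi$. It agrees almost everywhere with a function of $v$, so it depends only on $v$. This is $c_X(v)$. ∎

## References

[AG] M. Alam, A. Ghosh, *Quantitative rational approximation on spheres*, arXiv:2003.02243.

[BH] A. Borel, Harish-Chandra, *Arithmetic subgroups of algebraic groups*, Ann. of Math. 75 (1962).

[BRS] J. Bourgain, Z. Rudnick, P. Sarnak, *Local statistics of lattice points on the sphere*, arXiv:1204.0134.

[BV] V. Beresnevich, S. Velani, *A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures*, Ann. of Math. 164 (2006).

[E] *Second moment of incomplete Eisenstein series revisited*, arXiv:2611.05764.

[FKMS] L. Fishman, D. Kleinbock, K. Merrill, D. Simmons, *Intrinsic Diophantine approximation on quadric hypersurfaces*, J. Eur. Math. Soc. 24 (2022).

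[Ga] P. X. Gallagher, *Metric simultaneous Diophantine approximation II*, Mathematika 12 (1965).

[GS] A. Gorodnik, N. Shah, *Khinchin's theorem for approximation by integral points on quadratic varieties*, Math. Ann. 350 (2011), 357–380; arXiv:0804.3530.

[HP] S. Hersonsky, F. Paulin, *On the almost sure spiraling of geodesics in negatively curved manifolds*, J. Differential Geom. 85 (2010).

[KMa] D. Kleinbock, G. Margulis, *Bounded orbits of nonquasiunipotent flows on homogeneous spaces*, Amer. Math. Soc. Transl. 171 (1996).

[KMe] D. Kleinbock, K. Merrill, *Rational approximation on spheres*, Israel J. Math. 209 (2015).

[KS] D. Kelmer, P. Sarnak, *Strong spectral gaps for compact quotients of products of PSL(2,R)*, J. Eur. Math. Soc. 11 (2009).

[KY] D. Kelmer, S. Yu, *Second moment of the light-cone Siegel transform and applications*, arXiv:2212.11035.

[Ma] F. Maucourant, *Dynamical Borel–Cantelli lemma for hyperbolic spaces*, Israel J. Math. 152 (2006).

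[O] T. Ono, *On the Tamagawa number of algebraic tori*, Ann. of Math. 78 (1963).

[P] R. Pfitscher, *Counting rational approximations on rank one flag varieties*, arXiv:2410.16508.

[Sa] N. T. Sardari, *The Siegel variance formula for quadratic forms*, arXiv:1904.08041.

[W] A. Weil, *Adeles and Algebraic Groups*, Progress in Mathematics 23, Birkhäuser, 1982.
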